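\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bs}{\hat{\boldsymbol{\sigma}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{center}{\Large\bf
BELL LOCALITY OF MUONIUM-LIKE SYSTEMS\\[1mm]
IN THE PROBABILITY REPRESENTATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Bell inequalities with any number of settings are considered for a muon
coupled to an electron shell of arbitrary spin. An explicit local
hidden-variable model is constructed for all muon spin projections and all
generalized measurements of the shell. The model is shown to apply whenever
the largest quarter of the eigenvalues of the density matrix outweighs the
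smallest quarter by at most $1/2$, and this constant is sharp in every
dimension. The proof rests on a matrix version of Archimedes' hat-box theorem.
It follows that a muon bound to an unpolarized shell stays Bell local under
any Hamiltonian and any unital relaxation, although the two spins can become
entangled and steerable. For a fully polarized muon this is the only such
case: every other state of the shell violates a Bell inequality after a
suitable unitary evolution.
\end{abstract}

\section{Introduction}

Bell's theorem~\cite{bell,chsh} separates quantum correlations from those
produced by shared classical randomness. Every entangled pure state of two
spins violates a Bell inequality~\cite{gisin}, but Werner~\cite{werner} and
Barrett~\cite{barrett} found entangled mixed states that violate none. To
prove locality it is not enough to test the Clauser--Horne--Shimony--Holt
(CHSH) inequality, because inequalities with more settings detect states that
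it misses~\cite{collins}. One has to exhibit a hidden-variable model. Such
models are known for symmetric states and for states with added
noise~\cite{almeida} (see the review~\cite{augusiak}), and in small dimensions
they can be sought by computer, one state at a
time~\cite{hirsch16,cavalcanti,porto}. Recently, the locality threshold of the
two-qubit Werner state was shown to be the same for projective and generalized
measurements~\cite{zhang-werner}.

Belousov, Filippov, Gorelkin, and Man'ko~\cite{bfgm} described muon spin
rotation (MuSR) experiments by spin tomograms and proposed muonium
${\rm Mu}=\mu^+e^-$ as a system for a Bell test with real spins. They started
from a polarized muon and an unpolarized electron. They found that the
hyperfine interaction entangles the spins of free muonium, while the CHSH
number stays below its classical limit. This leaves open whether another
Hamiltonian, a shell of larger spin (a Mu-like system), or another inequality
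could succeed.

If the Hamiltonian is arbitrary, only the spectrum of the density matrix is
fixed. For two qubits, the spectra that never violate CHSH are
known~\cite{verstraete,ganguly}, but these results on ``absolute'' locality
concern that one inequality and provide no model~\cite{roy}. For a qubit and a
system of dimension $d$, the spectra that are never entangled are known as
well~\cite{johnston,boyer}. With an unpolarized shell, they guarantee locality
up to a muon polarization of $1/\sqrt2$ for $d=2$ and $1/2$ for $d\ge3$. Full
polarization is harder. The density matrix is then singular, so models that
need white noise do not apply. Moreover, every entangled two-qubit state of
rank two is steerable in both directions~\cite{zhang-chen,song}, which
excludes models with local hidden quantum states~\cite{wiseman}.

The aim of this paper is to settle the question for all Hamiltonians, all
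spins of the shell, and all Bell inequalities in which the muon is measured
along chosen directions. We prove the spectral criterion
(\ref{main}), which holds in every dimension and shows that an unpolarized
shell never leads to a violation. For a fully polarized muon we also prove the
converse. We know of no published model that covers all these states, even for
$d=2$.

A second aim is to establish the matrix inequality (\ref{archimedes}) on which
the criterion depends. Archimedes' theorem says that the projection of a fixed
unit vector on a random direction is uniformly distributed on $[-1,1]$. We
show that, when the components of the vector become noncommuting matrices, the
uniform law remains an upper bound for every convex average.

In Sec.~\ref{s-tom}, we define locality in terms of tomograms.
Section~\ref{s-model} gives the hidden-variable model and a condition for it
to work. In Sec.~\ref{s-average}, we prove the matrix inequality. In
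Sec.~\ref{s-spectrum}, we derive the spectral criterion and its converse.
Section~\ref{s-mu} applies them to Mu and Mu-like systems, and
Sec.~\ref{s-concl} summarizes the results and the remaining questions.

\section{Two-Spin Tomograms and Bell Locality}\label{s-tom}

Let $\hat\rho$ be a state on $\mathbb C^2\otimes\mathbb C^d$. The first factor
is the muon spin, and the second is the shell, with $d=2j^{(e)}+1\ge2$. The
second factor may also include any finite number of nuclear spins. For a unit
vector ${\bf n}$, let $|\pm{\bf n}\rangle$ be the muon states with
$({\bf n}\cdot\bs)|\pm{\bf n}\rangle=\pm|\pm{\bf n}\rangle$. With each
Hermitian operator $\hat G$ of the whole system we associate an operator of
the shell,
\begin{equation}\label{K}
\hat K_G({\bf n})=\Tr_\mu\big[\hat G\,({\bf n}\cdot\bs)\otimes\hat I\big]
=\langle{\bf n}|\hat G|{\bf n}\rangle
-\langle-{\bf n}|\hat G|-{\bf n}\rangle .
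\end{equation}
It is linear in $\hat G$ and in ${\bf n}$, and it vanishes for
$\hat G=\hat I$.

Suppose that the muon spin projection $m=\pm1/2$ is measured along ${\bf n}$.
On the shell we allow any positive operator-valued measure (POVM)
$E=\{\hat E_k\}$ with finitely many outcomes, $\hat E_k\ge0$,
$\sum_k\hat E_k=\hat I$. The joint probability is
\begin{equation}\label{tomogram}
w(m,{\bf n},k,E)
=\Tr\big[\hat\rho\,(\tfrac12\hat I+m\,{\bf n}\cdot\bs)\otimes\hat E_k\big]
=\tfrac12p_k+m\,{\bf n}\cdot{\bf v}_k ,
\end{equation}
where $p_k=\Tr[\hat\rho\,\hat I\otimes\hat E_k]$ and
${\bf n}\cdot{\bf v}_k=\Tr[\hat K_\rho({\bf n})\hat E_k]$. When $E$ measures a
spin projection, (\ref{tomogram}) is the individual two-spin tomogram
of~\cite{bfgm}. Since $w\ge0$ for all ${\bf n}$, we have
\begin{equation}\label{pv}
|{\bf v}_k|\le p_k,\qquad \sum_kp_k=1,\qquad \sum_k{\bf v}_k={\bf P},
\end{equation}
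where ${\bf P}$ is the muon polarization vector.

We call the state \emph{local} if there is a probability measure $\nu$,
independent of the settings, and there are conditional probabilities $w_\mu$
and $w_e$ such that
\begin{equation}\label{local}
w(m,{\bf n},k,E)=\int d\nu(\lambda)\,
w_\mu(m|{\bf n},\lambda)\,w_e(k|E,\lambda)
\end{equation}
for all ${\bf n}$ and $E$. A local state satisfies every Bell inequality for
these measurements, whatever the number of settings and outcomes.

Equation (\ref{local}) extends to all muon measurements obtained by choosing
${\bf n}$ at random and processing the outcome classically. These include
every two-outcome POVM. They also include the detection of the decay positron,
whose direction ${\bf n}$ is described by the operator density
$\hat I+a\,{\bf n}\cdot\bs$ with $|a|\le1$. To reproduce it, one measures the
spin along a uniformly random axis and reports the direction found with
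probability $(1+a)/2$, and the opposite direction otherwise. Other POVMs on
the muon are treated in Sec.~\ref{s-povm}.

\section{Hidden Variables in the Probability Representation}\label{s-model}

Our hidden variable is a unit vector $\bl$. We write
$\E[\,\cdot\,]=\int_{S^2}(\,\cdot\,)\,d\bl/4\pi$ and use the elementary
averages
\begin{equation}\label{elementary}
\E\,|\bl\cdot{\bf v}|=\tfrac12|{\bf v}|,\qquad
\E\big[(\bl\cdot{\bf v})\sgn(\bl\cdot{\bf n})\big]
=\tfrac12\,{\bf v}\cdot{\bf n}.
\end{equation}
They underlie the model of Kochen and Specker~\cite{ks}, in which a pure qubit
state ${\bf v}$ has the density $2|\bl\cdot{\bf v}|+2\bl\cdot{\bf v}$ and the
measured projection is $\frac12\sgn(\bl\cdot{\bf n})$. Degorre, Laplante, and
Roland~\cite{degorre} and Renner and Quintino~\cite{renner} used such
densities for conditional states in order to simulate entangled qubits with
communication. We follow this idea, but avoid communication by fitting the
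densities of all settings under one function.

Let $\|\cdot\|_1$ be the trace norm, and put
\begin{equation}\label{N}
\cN(\hat\rho)=2\,\E\,\|\hat K_\rho(\bl)\|_1 .
\end{equation}
We show that
\begin{equation}\label{criterion}
\cN(\hat\rho)\le1\quad\Longrightarrow\quad\hat\rho\ \text{is local}.
\end{equation}

Take the following density of $\bl$ with respect to $d\bl/4\pi$:
\begin{equation}
f(\bl)=2\|\hat K_\rho(\bl)\|_1+2\,\bl\cdot{\bf P}+1-\cN .
\end{equation}
It does not depend on the settings, and $\E f=1$. It is nonnegative because
$\bl\cdot{\bf P}=\Tr\hat K_\rho(\bl)$ and $\cN\le1$. The muon outcome is
$m=\frac12\sgn(\bl\cdot{\bf n})$.

For a given POVM on the shell, introduce
\begin{equation}
g(\bl)=2\|\hat K_\rho(\bl)\|_1-2\sum_k|\bl\cdot{\bf v}_k|+1-\cN .
\end{equation}
This function is even in $\bl$. It is nonnegative, since
$\sum_k|\Tr(\hat K_\rho\hat E_k)|\le\sum_k\Tr(|\hat K_\rho|\hat E_k)
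=\|\hat K_\rho\|_1$. By (\ref{pv}) and (\ref{elementary}),
$\E g=\sum_k(p_k-|{\bf v}_k|)$ is a sum of nonnegative terms. Hence there are
probabilities $q_k$ with $q_k\E g=p_k-|{\bf v}_k|$; if $\E g=0$, any
probabilities will do. The functions
\begin{equation}
f_k(\bl)=2|\bl\cdot{\bf v}_k|+2\,\bl\cdot{\bf v}_k+q_k\,g(\bl)
\end{equation}
are nonnegative and add up to $f$. We may therefore set
$w_e(k|E,\bl)=f_k(\bl)/f(\bl)$ wherever $f>0$.

Using (\ref{elementary}), we find $\E f_k=|{\bf v}_k|+q_k\E g=p_k$. Only the
odd part of $f_k$ correlates with the muon outcome, so
$\E[f_k\sgn(\bl\cdot{\bf n})]={\bf v}_k\cdot{\bf n}$. The right-hand side of
(\ref{local}) is thus
\begin{equation}
\E\Big[f_k(\bl)\big(\tfrac12+m\sgn(\bl\cdot{\bf n})\big)\Big]
=\tfrac12p_k+m\,{\bf n}\cdot{\bf v}_k ,
\end{equation}
which is the tomogram (\ref{tomogram}). This proves (\ref{criterion}).

Positivity of $\hat\rho$ entered only through (\ref{pv}). Consequently,
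(\ref{criterion}) holds for any Hermitian operator of unit trace with
$\langle{\bf n}|\hat\rho|{\bf n}\rangle\ge0$ for all ${\bf n}$. For two qubits
with maximally mixed marginals, $\cN\le1$ is the known condition for a local
hidden-state model~\cite{jevtic,nguyen}. In general it also admits steerable
states, as Sec.~\ref{s-muonium} shows.

\section{Averaging over Muon Spin Directions}\label{s-average}

To use (\ref{criterion}) for arbitrary dynamics, we need a bound on the
average in (\ref{N}) that does not involve the eigenvectors of $\hat\rho$. We
prove the following. \emph{For every Hermitian $\hat G$ on
$\mathbb C^2\otimes\mathbb C^d$ with $-\hat I\le\hat G\le\hat I$ and every
continuous convex function $\varphi$ on $[-1,1]$,}
\begin{equation}\label{archimedes}
\E\,\Tr\varphi\big(\tfrac12\hat K_G(\bl)\big)
\le\frac d2\int_{-1}^1\varphi(u)\,du .
\end{equation}
\emph{In particular,}
\begin{equation}\label{L1}
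\E\,\|\hat K_G(\bl)\|_1\le d .
\end{equation}

The constant matters here. The Cauchy--Schwarz inequality gives only
$2d/\sqrt3$ in (\ref{L1}), which is too large for a fully polarized muon.

The left-hand side of (\ref{archimedes}) is convex in $\hat G$. Also, $\hat G$
is a convex combination of Hermitian operators with eigenvalues $\pm1$. We may
therefore assume that $\hat G^2=\hat I$. Put
\begin{equation}\label{XY}
\hat X=\langle\bl|\hat G|\bl\rangle,\qquad
\hat Y=-\langle-\bl|\hat G|-\bl\rangle,\qquad
\hat K_G(\bl)=\hat X+\hat Y .
\end{equation}
Let $x_i$, $|e_i\rangle$ and $y_l$, $|h_l\rangle$ be the eigenvalues and
orthonormal eigenvectors of $\hat X$ and $\hat Y$. All these eigenvalues lie
in $[-1,1]$. Define
\begin{equation}\label{Phi}
\Phi_\varphi(\hat X,\hat Y)=\sum_{i,l=1}^d|\langle e_i|h_l\rangle|^2
\int_0^1\varphi\big(sx_i+(1-s)y_l\big)\,ds .
\end{equation}
We first compute the average of $\Phi_\varphi$ exactly, and then show that
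$\Phi_\varphi$ bounds $\Tr\varphi(\frac12\hat K_G)$ at every $\bl$.

\subsection{Sum Rule}

Every positive definite $\hat M$ on $\mathbb C^2\otimes\mathbb C^d$ obeys
\begin{equation}\label{curvature}
\E\Big[\langle\bl|\hat M|\bl\rangle^{-1}\,
\langle-\bl|\hat M^{-1}|-\bl\rangle^{-1}\Big]=\hat I .
\end{equation}
The derivation is the standard computation of the curvature of a Hermitian
vector bundle~\cite{kobayashi}, applied to the Bloch sphere. In the
stereographic coordinate $\zeta\in\mathbb C$,
\begin{equation}
|\bl\rangle=\frac{|0\rangle+\zeta|1\rangle}{\sqrt{1+|\zeta|^2}},\qquad
|-\bl\rangle=\frac{-\bar\zeta|0\rangle+|1\rangle}{\sqrt{1+|\zeta|^2}},\qquad
\frac{d\bl}{4\pi}=\frac{d^2\zeta}{\pi(1+|\zeta|^2)^2}.
\end{equation}
With the $d\times d$ blocks $M_{ab}=\langle a|\hat M|b\rangle$, let
\begin{equation}
F=M_{00}+\zeta M_{01}+\bar\zeta M_{10}+|\zeta|^2M_{11}
=(1+|\zeta|^2)\langle\bl|\hat M|\bl\rangle .
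\end{equation}
Writing $\partial=\partial/\partial\zeta$ and
$\bar\partial=\partial/\partial\bar\zeta$, we have
\begin{equation}
L^\dag\hat ML=
\begin{pmatrix}F&\partial F\\ \bar\partial F&\bar\partial\partial F\end{pmatrix},
\qquad
L=\begin{pmatrix}1&0\\ \zeta&1\end{pmatrix}\otimes\hat I .
\end{equation}
The Schur complement
$S=\bar\partial\partial F-(\bar\partial F)F^{-1}\partial F$ is the inverse of
the lower right block of $L^{-1}\hat M^{-1}(L^{-1})^\dag$. The second row of
$L^{-1}$ is $(-\zeta,1)$, so this block equals
$(1+|\zeta|^2)\langle-\bl|\hat M^{-1}|-\bl\rangle$. Therefore
\begin{equation}
\bar\partial\big(F^{-1}\partial F\big)=F^{-1}S
=\frac{\langle\bl|\hat M|\bl\rangle^{-1}\,
\langle-\bl|\hat M^{-1}|-\bl\rangle^{-1}}{(1+|\zeta|^2)^2}.
\end{equation}
The matrix $F^{-1}\partial F$ is smooth on $\mathbb C$ and equals
$\hat I/\zeta+O(|\zeta|^{-2})$ at infinity. By Stokes' theorem, the left-hand
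side of (\ref{curvature}) is
\begin{equation}
\frac1\pi\int\bar\partial\big(F^{-1}\partial F\big)\,d^2\zeta
=\lim_{R\to\infty}\frac1{2\pi i}\oint_{|\zeta|=R}F^{-1}\partial F\,d\zeta
=\hat I ,
\end{equation}
as claimed.

Now take $\hat M=z-\hat G$ with $z>1$. Since $\hat G^2=\hat I$, we have
$\hat M^{-1}=(z+\hat G)/(z^2-1)$, and (\ref{curvature}) becomes
\begin{equation}\label{resolvent}
\E\big[(z-\hat X)^{-1}(z-\hat Y)^{-1}\big]=\frac{\hat I}{z^2-1}.
\end{equation}
We take the trace and use
\begin{equation}
\frac1{(z-x)(z-y)}=\int_0^1\frac{ds}{\big(z-sx-(1-s)y\big)^2},\qquad
\frac1{z^2-1}=\frac12\int_{-1}^1\frac{du}{(z-u)^2}.
\end{equation}
The result is the sum rule
\begin{equation}\label{sumrule}
\E\,\Phi_\varphi(\hat X,\hat Y)=\frac d2\int_{-1}^1\varphi(u)\,du
\end{equation}
for $\varphi(u)=(z-u)^{-2}$. Expanding in powers of $1/z$ gives
(\ref{sumrule}) for every $\varphi(u)=u^n$. The weights in (\ref{Phi}) are
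nonnegative and add up to $d$. By the Weierstrass approximation theorem,
(\ref{sumrule}) then holds for every continuous $\varphi$.

\subsection{Trace Inequality}

We next show that, for any Hermitian $\hat X$ and $\hat Y$ and any continuous
convex $\varphi$ on an interval containing their spectra,
\begin{equation}\label{HH}
\Tr\varphi\big(\tfrac12(\hat X+\hat Y)\big)\le\Phi_\varphi(\hat X,\hat Y).
\end{equation}
For numbers, this is the Hermite--Hadamard inequality.

Consider first $\varphi(u)=|u|$. Let $\hat\Pi$ project onto the eigenvectors
of $\hat X+\hat Y$ with positive eigenvalues, and put
\begin{equation}
\alpha_{il}=\langle e_i|\hat\Pi|h_l\rangle,\qquad
\beta_{il}=\langle e_i|(\hat I-\hat\Pi)|h_l\rangle,\qquad
\alpha_{il}+\beta_{il}=\langle e_i|h_l\rangle .
\end{equation}
Because $\hat\Pi^2=\hat\Pi$, we have
$\sum_l|\alpha_{il}|^2=\langle e_i|\hat\Pi|e_i\rangle$ and
$\sum_i|\alpha_{il}|^2=\langle h_l|\hat\Pi|h_l\rangle$. The same relations
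connect $\beta_{il}$ with $\hat I-\hat\Pi$. Hence
\begin{align}
\|\hat X+\hat Y\|_1
&=\sum_{i,l}(x_i+y_l)\big(|\alpha_{il}|^2-|\beta_{il}|^2\big),\label{t1}\\
\|\hat X\|_1+\|\hat Y\|_1
&=\sum_{i,l}(|x_i|+|y_l|)\big(|\alpha_{il}|^2+|\beta_{il}|^2\big)
=\sum_{i,l}(|x_i|+|y_l|)\,|\langle e_i|h_l\rangle|^2 .\label{t2}
\end{align}
Define nonnegative numbers $a_{il}$ and $b_{il}$ by
$a_{il}+b_{il}=|x_i|+|y_l|$ and $a_{il}-b_{il}=x_i+y_l$. Subtracting
(\ref{t1}) from (\ref{t2}) and applying the Cauchy--Schwarz inequality to each
term, we obtain
\begin{align}
\|\hat X\|_1+\|\hat Y\|_1-\|\hat X+\hat Y\|_1
&=2\sum_{i,l}\big(b_{il}|\alpha_{il}|^2+a_{il}|\beta_{il}|^2\big)\nonumber\\
&\ge2\sum_{i,l}\frac{a_{il}b_{il}}{a_{il}+b_{il}}\,
|\langle e_i|h_l\rangle|^2 .
\end{align}
Here and below, fractions with $a_{il}=b_{il}=0$ are read as zero. Together
with the last expression in (\ref{t2}), this gives
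\begin{equation}
\tfrac12\|\hat X+\hat Y\|_1\le\sum_{i,l}|\langle e_i|h_l\rangle|^2\,
\frac{a_{il}^2+b_{il}^2}{2(a_{il}+b_{il})}.
\end{equation}
The last fraction is $(|x_i|+|y_l|)/2$ if $x_iy_l\ge0$, and it is
$(x_i^2+y_l^2)/[2(|x_i|+|y_l|)]$ otherwise. In both cases it equals
$\int_0^1|sx_i+(1-s)y_l|\,ds$. This proves (\ref{HH}) for $\varphi(u)=|u|$.

Shifting $\hat X$ and $\hat Y$ by $c\hat I$ proves it for
$\varphi(u)=|u-c|$. For affine $\varphi$, (\ref{HH}) is an equality. Every
continuous convex function on a closed bounded interval is a uniform limit of
sums of an affine function and nonnegative multiples of functions $|u-c|$.
Thus (\ref{HH}) holds in general.

Averaging (\ref{HH}) over $\bl$ and using (\ref{XY}) and (\ref{sumrule})
completes the proof of (\ref{archimedes}).

\subsection{Cases of Equality}

For $\hat G=\hat\sigma_z\otimes\hat I$, we have
$\frac12\hat K_G=\lambda_z\hat I$, and (\ref{archimedes}) is the equality of
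Archimedes. The hyperfine interaction supplies a noncommuting example. The
operator $\hat G=(\hat I+2\,\bs\cdot\hat{\bf J}^{(e)})/d$ equals $\pm1$ on the
multiplets of total spin $j^{(e)}\pm1/2$. Here
$\hat K_G=4\,\bl\cdot\hat{\bf J}^{(e)}/d$. For half-integer $j^{(e)}$ we have
$\sum|m^{(e)}|=d^2/4$, so (\ref{L1}) is again an equality.

\section{Locality and the Spectrum of the Density Matrix}\label{s-spectrum}

\subsection{Sufficient Condition}

Let $r_1\ge\dots\ge r_{2d}$ be the eigenvalues of $\hat\rho$, and define
\begin{equation}\label{Delta}
\Delta(\hat\rho)=\sum_{k=1}^{2d-1}(r_k-r_{k+1})\,\kappa_k,\qquad
\kappa_k=\min\{k,\ d/2,\ 2d-k\}.
\end{equation}
Summation by parts gives $\Delta=\sum_{k=1}^{2d}c_kr_k$ with
$c_k=\kappa_k-\kappa_{k-1}$ and $\kappa_0=\kappa_{2d}=0$. Thus $\Delta$ is the
sum of the $d/2$ largest eigenvalues minus the sum of the $d/2$ smallest ones.
For odd $d$, the last eigenvalue in each group is counted with weight $1/2$.

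Write $\hat\rho=r_{2d}\hat I+\sum_{k<2d}(r_k-r_{k+1})\hat\Pi_k$, where
$\hat\Pi_k$ projects onto the first $k$ eigenvectors. There are three bounds
on $\hat K_{\Pi_k}$:
\begin{itemize}
\item By (\ref{K}), it is a difference of two positive operators whose traces
add up to $k$. Hence $\|\hat K_{\Pi_k}\|_1\le k$.
\item The same argument for $\hat I-\hat\Pi_k$ gives
$\|\hat K_{\Pi_k}\|_1\le2d-k$.
\item Inequality (\ref{L1}) for $\hat G=2\hat\Pi_k-\hat I$ gives
$\E\|\hat K_{\Pi_k}\|_1\le d/2$.
\end{itemize}
So $\E\|\hat K_{\Pi_k}\|_1\le\kappa_k$, and the triangle inequality yields
$\cN(\hat\rho)\le2\Delta(\hat\rho)$. Combined with (\ref{criterion}), this is
our main result. \emph{For every $d$ and every state on
$\mathbb C^2\otimes\mathbb C^d$,}
\begin{equation}\label{main}
\Delta(\hat\rho)\le\tfrac12\quad\Longrightarrow\quad
\hat U\hat\rho\,\hat U^\dag\ \text{\emph{is local for every unitary}}\ \hat U .
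\end{equation}
Since $\Delta\le r_1d/2$, the criterion covers every state with
$\hat\rho\le\hat I/d$.

The criterion also survives relaxation described by a unital channel
$\Lambda$, that is, one with $\Lambda(\hat I)=\hat I$. Let $|\psi_k\rangle$
and $|\psi_i'\rangle$ be the eigenvectors of $\hat\rho$ and
$\Lambda(\hat\rho)$. The new eigenvalues are $r_i'=\sum_kD_{ik}r_k$, where the
matrix
$D_{ik}=\langle\psi_i'|\Lambda(|\psi_k\rangle\langle\psi_k|)|\psi_i'\rangle$
is doubly stochastic. By Birkhoff's theorem, $D$ is a mixture of permutation
matrices. The sequences $c_k$ and $r_k$ are both nonincreasing, so the
rearrangement inequality gives
\begin{equation}\label{monotone}
\Delta\big(\Lambda(\hat\rho)\big)\le\Delta(\hat\rho).
\end{equation}

\subsection{Attainable Bell Number}

Consider a product state $\hat\rho^{(\mu)}\otimes\hat\rho^{(e)}$ with muon
polarization $P_\mu=|{\bf P}|$. Let $s_1\ge\dots\ge s_d$ be the eigenvalues of
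$\hat\rho^{(e)}$, and put
\begin{equation}
\varepsilon=\sum_{1\le i\le d/2}(s_i-s_{d+1-i}).
\end{equation}
This number vanishes only for $\hat\rho^{(e)}=\hat I/d$. To obtain a large
CHSH number, we apply the two-qubit construction of Verstraete and
Wolf~\cite{verstraete} block by block.

Split $\mathbb C^d$ into two-dimensional subspaces, with Pauli operators
$\hat\tau_x,\hat\tau_z$ on each, and one extra line if $d$ is odd. Let the
shell observables be $\hat b_\pm=\hat\tau_z\cos\theta\pm\hat\tau_x\sin\theta$
on each subspace, with $0\le\theta\le\pi/2$, and $\hat b_\pm=1$ on the extra
line. The CHSH operator is
\begin{equation}
\hat B=\hat\sigma_z\otimes(\hat b_++\hat b_-)
+\hat\sigma_x\otimes(\hat b_+-\hat b_-),
\end{equation}
and local states satisfy $|\langle\hat B\rangle|\le2$. In each
four-dimensional block, $\hat B$ has the eigenvalues
$2(\xi\cos\theta+\xi'\sin\theta)$ with $\xi,\xi'=\pm1$.

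Choose $\hat U$ so that, in the $i$th block, the eigenvector $(\xi,\xi')$
receives the population $\frac12(1+\xi P_\mu)s_i$ if $\xi'=1$, and
$\frac12(1+\xi P_\mu)s_{d+1-i}$ if $\xi'=-1$. This block contributes
\begin{equation}
2P_\mu(s_i+s_{d+1-i})\cos\theta+2(s_i-s_{d+1-i})\sin\theta
\end{equation}
to $\langle\hat B\rangle$. For odd $d$, the remaining block is
$2\hat\sigma_z$, and the two remaining populations give it the contribution
$2P_\mu s_{(d+1)/2}$. The total is at least
$2(P_\mu\cos\theta+\varepsilon\sin\theta)$. With the best $\theta$,
\begin{equation}\label{violation}
\langle\hat B\rangle\ge2\sqrt{P_\mu^2+\varepsilon^2}.
\end{equation}

Take $P_\mu=1$ and let $\hat\rho^{(e)}$ approach $\hat I/d$ with
$\varepsilon>0$. Then $\Delta\to1/2$ and $r_1\to1/d$, while
$\langle\hat B\rangle>2$. Hence, for every $d\ge2$, neither the constant $1/2$
in (\ref{main}) nor the constant $1/d$ in $\hat\rho\le\hat I/d$ can be
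increased.

\subsection{Generalized Measurements of the Muon}\label{s-povm}

We use the following result of Hirsch et al.~\cite[Lemma~2]{hirsch17} (see
also~\cite{oszmaniec}). If $\{\hat Q_a\}$ is a qubit POVM and
$0\le\eta<\sqrt{2/3}$, then the POVM
$\hat Q_a^\eta=\eta\hat Q_a+\frac12(1-\eta)(\Tr\hat Q_a)\hat I$ can be
realized by randomly chosen projective measurements and classical processing.

Suppose that
\begin{equation}\label{ball}
\frac{1-\eta}{2d}\,\hat I\le\hat\rho\le\frac{1+\eta}{2d}\,\hat I
\qquad\text{for some }\eta<\sqrt{2/3}.
\end{equation}
Then $\hat\rho=(\hat I+\eta\hat G)/2d$, where $\hat G$ is traceless and
$-\hat I\le\hat G\le\hat I$. Put
$\hat G_0=\hat I\otimes\frac12\Tr_\mu\hat G$ and
\begin{equation}
\hat\rho'=\frac1{2d}\big(\hat I+\hat G-(1-\eta)\hat G_0\big).
\end{equation}
Expanding in the Pauli operators of the muon shows that
$\Tr[\hat\rho\,\hat Q_a\otimes\hat E_k]
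=\Tr[\hat\rho'\,\hat Q_a^\eta\otimes\hat E_k]$. The operator $\hat\rho'$ has
unit trace. It need not be positive, but in the notation of (\ref{XY})
\begin{equation}
2d\,\langle\bl|\hat\rho'|\bl\rangle
=\hat I+\tfrac12(1+\eta)\hat X+\tfrac12(1-\eta)\hat Y\ge0 .
\end{equation}
Moreover, $\hat K_{\rho'}=\hat K_G/2d$, so $\cN(\hat\rho')\le1$ by (\ref{L1}).
The model of Sec.~\ref{s-model} therefore applies to $\hat\rho'$, and it
extends to the measurement $\{\hat Q_a^\eta\}$. We conclude that \emph{every
state satisfying (\ref{ball}) has a local model for all POVMs on both sides.}
Condition (\ref{ball}) is preserved by unital channels.

\section{Evolution and Locality of Mu-like Systems}\label{s-mu}

\subsection{Unpolarized Shell}

The initial state of a MuSR experiment with an unpolarized shell is
\begin{equation}\label{initial}
\hat\rho(0)=\tfrac12(\hat I+{\bf P}\cdot\bs)\otimes\hat I/d .
\end{equation}
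For this state $\Delta=P_\mu/2\le1/2$. By (\ref{main}) and (\ref{monotone}),
\emph{the state (\ref{initial}) remains local under every unital evolution,
for every spin of the shell and every muon polarization.} This covers all the
Hamiltonians of~\cite{bfgm}: isotropic and anisotropic hyperfine couplings in
magnetic fields of any strength and direction. It also covers arbitrary pulse
sequences, random local fields, and spin exchange with unpolarized electrons.
If $P_\mu<\sqrt{2/3}\approx0.816$, the state (\ref{initial}) satisfies
(\ref{ball}), and locality holds for all POVMs on the muon as well.

Together with (\ref{violation}), this gives an exact answer for $P_\mu=1$.
\emph{The state $|\!\Uparrow\rangle\langle\Uparrow\!|\otimes\hat\rho^{(e)}$ is
local after every unitary evolution if and only if
$\hat\rho^{(e)}=\hat I/d$.} In every other case, two settings on each side
already suffice for a violation.

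These statements do not follow from separability. A state is separable after
every unitary if and only if
$r_1\le r_{2d-1}+2\sqrt{r_{2d-2}r_{2d}}$~\cite{johnston}. For (\ref{initial}),
this condition gives the limits $P_\mu\le1/\sqrt2$ ($d=2$) and $P_\mu\le1/2$
($d\ge3$) quoted in the Introduction.

The state (\ref{initial}) is also the input of computation with one clean
qubit~\cite{knill}. Since (\ref{main}) involves only the spectrum, the output
of any such circuit is local, in the sense of (\ref{local}), across the cut
between any one qubit and all the others.

\subsection{Muonium}\label{s-muonium}

For $d=2$, the criterion (\ref{main}) reads $r_1-r_4\le1/2$. It is symmetric
in the two particles, so either one of them may be the side with arbitrary
POVMs. For a product state with polarizations $P_\mu$ and $P_e$, we have
$\Delta=(P_\mu+P_e)/2$ and $\varepsilon=P_e$. Therefore
\begin{align}
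P_\mu+P_e\le1:&\quad\text{local under every unital evolution},\label{line}\\
P_\mu^2+P_e^2>1:&\quad\text{nonlocal after a suitable unitary evolution}.
\label{circle}
\end{align}
Condition (\ref{circle}) is the two-qubit CHSH condition of~\cite{verstraete}.
The two boundaries meet at the point $P_\mu=1$, $P_e=0$ studied
in~\cite{bfgm}.

Let us evaluate (\ref{N}) at this point for free muonium, with Hamiltonian
$\hbar\omega_0\,\hat{\bf J}^{(\mu)}\cdot\hat{\bf J}^{(e)}$. For two qubits with
correlation matrix
$T_{ab}=\Tr[\hat\rho\,\hat\sigma_a\otimes\hat\sigma_b]$, the eigenvalues of
$\hat K_\rho(\bl)$ are $\frac12(\bl\cdot{\bf P}\pm|T^{\sf T}\bl|)$. Thus
$\|\hat K_\rho\|_1=\max\{|\bl\cdot{\bf P}|,|T^{\sf T}\bl|\}$. Define
$\vartheta\in[0,\pi/2]$ by $\cos\vartheta=|\cos(\omega_0t/2)|$. The tomogram
found in~\cite{bfgm} has $\bl\cdot{\bf P}=\lambda_z\cos^2\vartheta$ and
$|T^{\sf T}\bl|=\sin\vartheta\cos\vartheta\,(1-\lambda_z^2)^{1/2}$. The two
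magnitudes cross at $|\lambda_z|=\sin\vartheta$, and integration gives
\begin{equation}
\cN=\cos^2\vartheta+\vartheta\sin\vartheta\cos\vartheta\le1 ,
\end{equation}
in agreement with the general result.\footnote{For this tomogram, the
formula of~\cite{horodecki} gives the maximal CHSH number
$\sqrt2\,|\sin\omega_0t|$, rather than the value $|\sin\omega_0t|$ quoted
in~\cite{bfgm}. Both are below 2.} The state has rank two and is entangled
whenever $\sin\omega_0t\ne0$~\cite{bfgm}. By~\cite{zhang-chen}, it is then
steerable in both directions. Free muonium thus allows a demonstration of
steering, at least in principle, but no Bell violation with the measurements
of Sec.~\ref{s-tom}.

When the electron is polarized, the value in (\ref{violation}) is reached by a
simple idealized sequence. Let the muon be polarized along $x$ and the
electron along $y$. Apply two intervals of free evolution of length
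$\pi/2\omega_0$, separated by an instantaneous rotation of the electron by
$\pi$ about $z$. The transverse couplings cancel, and the evolution is
$\exp(-i\pi\hat\sigma_z\otimes\hat\sigma_z/4)$ up to that rotation. The matrix
$T$ then has singular values $P_\mu$, $P_e$, and $P_\mu P_e$, so the maximal
CHSH number is $2(P_\mu^2+P_e^2)^{1/2}$~\cite{horodecki}.

\section{Conclusions}\label{s-concl}

We have constructed a local hidden-variable model for the joint tomogram of a
muon and an electron shell of any spin. The sharp matrix inequality
(\ref{archimedes}) reduces its applicability to the spectral condition
$\Delta\le1/2$. This extends the absence of a CHSH violation for free muonium,
found in~\cite{bfgm}, to all Bell inequalities for muon spin projections and
POVMs on the shell, to all unital evolutions, and to all Mu-like systems. For
a fully polarized muon, a Bell violation can be produced by unitary evolution
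exactly when the shell is not maximally mixed. A MuSR Bell test therefore
needs a polarized or aligned shell, or a nonunital process such as cooling; no
choice of fields and pulses can replace this.

Some cases are not decided here. For POVMs on the muon that cannot be
simulated by spin projections, our model with an unpolarized shell requires
$P_\mu<\sqrt{2/3}$. For partially polarized muonium, the exact boundary lies
between the line (\ref{line}) and the circle (\ref{circle}), and we have not
located it. Finally, we have considered a single measurement on each side of a
single system. Sequential measurements~\cite{popescu} and joint measurements
on several atoms lie outside the model.

\end{document}
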